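\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ex}[2]{\langle #1|#2|#1\rangle}
\newcommand{\fin}{{\downarrow}}
\newcommand{\lle}{\sqsubseteq}
\newcommand{\lge}{\sqsupseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

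\title{Complete Proof Systems for Parallel Quantum Programs\\ with Shared Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sound and (relatively) complete proof systems in the Owicki--Gries style for parallel quantum programs with shared variables, measurements and loops. Ying, Zhou and Li proved completeness for disjoint components and left this case open. Our \textit{technical contributions} are: (1) for partial correctness, their convex-combination rule for parallel composition is complete when combined with known rules and one new rule for auxiliary variables; (2) a variant is complete for total correctness under all schedulers; and (3) if auxiliary variables must start in a fixed state, the provable partial correctness formulas are exactly those that hold against schedulers entangled with the input. Every assertion is a single Hermitian operator, and state spaces may be infinite-dimensional. The \textit{main difficulty} is that such operators have neither conjunctions nor, under nondeterminism, weakest preconditions. As an \textit{application}, we exhibit two-process programs that succeed with probability arbitrarily close to $1$, although no positive bound is provable with a fixed initial auxiliary state.
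\end{abstract}

\section{Introduction}

D'Hondt and Panangaden \cite{DP06} proposed Hermitian operators between $0$ and $I$ as predicates for quantum programs. On this basis Ying \cite{Ying11} built a (relatively) complete Hoare logic for sequential programs. For classical programs, the step from sequential to parallel reasoning was made by Owicki and Gries \cite{OG76} and Lamport \cite{Lam77}: one annotates each component, checks that the annotations do not interfere, and takes their conjunction. Owicki \cite{Owi76} showed that this method is complete when auxiliary variables are allowed.

\medskip
\textbf{Logics for Parallel Quantum Programs}: Ying, Zhou and Li \cite{YZL18} began the transfer of this method to quantum programs. Their main theorems give completeness for \textit{disjoint} components (see also \cite{YZLF22}). For shared variables they proved soundness of a rule (R.PC.L) in which conjunction is replaced by convex combination. They singled out completeness in this case as their principal open problem, and expected that a much stronger rule would be needed.

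The closest later work is by Ying \cite{Ying26}. It proves soundness of an Owicki--Gries method for shared-qubit circuits without measurements or loops, with subspaces as assertions. It describes the case of general programs and Hermitian assertions as largely open, for lack of a suitable conjunction. Completeness is known in two neighbouring settings. Feng, Li and Ying \cite{FLY22} treat a CSP-like distributed language. Feng and Xu \cite{FX23} treat sequential nondeterministic programs on finitely many qubits, using \textit{sets} of operators as assertions. Neither logic has a rule for shared-variable parallelism.

\medskip
\textbf{Aims of the Paper}: We prove completeness for the whole shared-variable language of \cite{YZL18}, keeping single operators as assertions. It turns out that (R.PC.L) is strong enough. The missing ingredient is the right rule for auxiliary variables.

\medskip
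\textbf{Major Challenges}:
\begin{itemize}
\item \textit{Conjunction}: The classical proof recovers a global invariant as the conjunction of local assertions. An average of predicates can be large even when one of them is zero, so it does not directly serve this purpose.
\item \textit{Weakest preconditions}: Each scheduler has a weakest precondition, but Hermitian operators generally have no infimum \cite{Kad51}. Hence there is no best predicate to attach to a control point.
\item \textit{Recording the input}: The classical proof copies the initial state into auxiliary variables. An unknown quantum state cannot be copied.
\end{itemize}

\textbf{Technical Contributions of the Paper}:
\begin{itemize}
\item We turn any global annotation into interference free proof outlines by subtracting a penalty wherever a program counter has the wrong value (Lemma \ref{lem-local}). This removes the need for a conjunction.
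\item We turn scalar bounds for pure inputs into a bounded operator annotation (Lemma \ref{lem-pot}). A new rule (R.Aux) combines the bounds for different inputs. Together these give our main results, completeness for partial and for total correctness (Theorems \ref{thm-par} and \ref{thm-tot}). They cover every formula covered by \cite[Theorems 4.2 and 4.3]{YZL18}. Unlike Theorem 4.3 there, our theorem for partial correctness needs no external theory of termination.
\item We determine exactly what is provable when auxiliary variables start in a state independent of the input (Theorem \ref{thm-ent}). This weaker system is complete for projective preconditions (Corollary \ref{cor-proj}), but not in general (Proposition \ref{prop-gap}).
\end{itemize}

Partial correctness has the same meaning here as in \cite{YZL18}. For total correctness we quantify over all schedulers, whereas \cite{YZL18} considers only maximal outputs. The two notions agree on disjoint programs. We do not axiomatise the maximal-output notion for shared variables, because the rule for sequential composition is unsound for it (Example \ref{ex-max}).

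Several tools are borrowed. Global annotations, program counters and history variables come from \cite{Ash75,Lam77,Owi76}. Unruh \cite{Unr19} used existentially interpreted ghost variables, both entangled and unentangled, and kept overwritten qubits in them. The infimum in Lemma \ref{lem-pot} is a variant of the parallel sum of operators \cite{AD69}.

\medskip
\textbf{Organisation of the Paper}: Section \ref{sec-sem} recalls the language and its semantics. Section \ref{sec-rules} presents the proof rules, and Section \ref{sec-complete} the completeness theorems. Section \ref{sec-fixed} studies auxiliary variables with a fixed initial state. Section \ref{sec-case} contains two case studies, and Section \ref{sec-con} lists open problems. The longer proofs are in the Appendices.

\section{Syntax and Semantics of Parallel Quantum Programs}\label{sec-sem}

All Hilbert spaces are separable, and $\lle$ is the L\"owner order. An \textit{assertion} is a bounded Hermitian operator $A\lle I$ on the space of finitely many quantum variables. It is a \textit{predicate} if also $0\lle A$. We write $A^\perp=I-A$. Operators and super-operators are identified with their tensor products with identities. The dual of a super-operator $\cE$ is written $\cE^*$.

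\subsection{Syntax}

\begin{defn}[Syntax \cite{YZL18}]
Programs are generated by
\begin{align*}
P::={}&\mathbf{skip}\mid q:=\ket0\mid \overline q:=U[\overline q]\mid\langle P_0\rangle\mid P_1;P_2\mid P_1\|\cdots\|P_n\\
&\mid\mathbf{if}\ (\square m\cdot M[\overline q]=m\to P_m)\ \mathbf{fi}\mid\mathbf{while}\ M[\overline q]=1\ \mathbf{do}\ P\ \mathbf{od}.
\end{align*}
Here $U$ is unitary, and $M=\{M_m\}$ is a finite family with $\sum_mM_m^\dag M_m=I$. The body of an atomic region $\langle P_0\rangle$ contains no loop, atomic region or $\|$. In a parallel composition $n\ge2$, and the components contain no $\|$. They may share variables.
\end{defn}

We call the first four forms \textit{basic commands}. Atomic regions are allowed outside parallel compositions too.

\subsection{Semantics}

We present the interleaving semantics of \cite{YZL18} through control graphs. An \textit{action} is an occurrence of a basic command or of a guard $M[\overline q]$ that is not inside an atomic region. An action $a$ has finitely many \textit{events} $e\in a$, each with a completely positive map $\cE_e$. Distinct actions have distinct events.
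\begin{itemize}
\item A skip, a unitary and an initialisation have one event each. The maps send $\rho$ to $\rho$, to $U\rho U^\dag$ and to $\sum_i\ket0_q\bra i\rho\ket i_q\bra0$, respectively.
\item A guard has one event for each outcome $m$, with map $\rho\mapsto M_m\rho M_m^\dag$.
\item An atomic region has one event for each path through its body, with the composite map. (All proofs also work if these events are merged into one.)
\end{itemize}
In every case
\begin{equation}\label{eq-unital}
\sum_{e\in a}\cE_e^*(I)=I.
\end{equation}

A program has finitely many \textit{locations}, including an initial one $\iota$ and a final one $\fin$. In a program without $\|$, a location other than $\fin$ names the next action. The locations of $P_1\|\cdots\|P_n$ are the tuples of locations of the components, and a tuple \textit{enables} the next action of each unfinished component. The final location of a subprogram is identified with the location at which the surrounding program continues. An event $e$ of an action enabled at $\ell$ leads to a location $\ell\cdot e$.

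A \textit{history} is a sequence $h=e_1\cdots e_k$ of events that can be followed from $\iota$. We write $\ell(h)$ for the location reached, $\cE_h=\cE_{e_k}\circ\cdots\circ\cE_{e_1}$, and $\varepsilon$ for the empty sequence. A history is \textit{complete} if $\ell(h)=\fin$.

\begin{defn}[Schedulers]
A scheduler $\sigma$ assigns to each incomplete history $h$ an action enabled at $\ell(h)$. We put
$$\sm P_\sigma=\sum\{\cE_h: h\text{ is complete and follows }\sigma\}.$$
\end{defn}

By (\ref{eq-unital}) the sum converges to a trace non-increasing map. A computation in \cite{YZL18} is a sequence of ensembles of configurations, in which each unfinished configuration performs an action at each step. Labelling configurations by their histories shows that the values of the computations from $\rho$ are exactly the operators $\sm P_\sigma(\rho)$.

\subsection{Correctness}

\begin{defn}[Partial and Total Correctness]\label{def-correct}
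For assertions $A$ and $B$:
\begin{enumerate}
\item $\models_{par}\{A\}P\{B\}$ if $\sm P_\sigma^*(B^\perp)\lle A^\perp$ for every scheduler $\sigma$;
\item $\models_{tot}\{A\}P\{B\}$ if $A\lle\sm P_\sigma^*(B)$ for every scheduler $\sigma$.
\end{enumerate}
\end{defn}

For an input $\rho$ and a value $\rho'=\sm P_\sigma(\rho)$, these are the usual inequalities $\tr(A\rho)\le\tr(B\rho')+\tr\rho-\tr\rho'$ and $\tr(A\rho)\le\tr(B\rho')$.

\begin{rem}\label{rem-compare}
In \cite{YZL18} the set of values is closed under suprema of increasing chains, and the inequalities are imposed on the maximal elements only.
\begin{enumerate}
\item For partial correctness this changes nothing. The condition $\tr(B^\perp\rho')\le\tr(A^\perp\rho)$ passes to suprema of chains and to smaller $\rho'$, and by Zorn's lemma every value lies below a maximal element.
\item For total correctness it changes nothing when the components of $P_1\|\cdots\|P_n$ are disjoint. Each tuple of complete histories of the components has exactly one interleaving that follows $\sigma$, so $\sm P_\sigma=\bigotimes_i\sm{P_i}$ for all $\sigma$. It also changes nothing when every scheduler terminates with probability $1$, since distinct values are then incomparable.
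\end{enumerate}
\end{rem}

The next example explains why we do not use maximal outputs in general.

\begin{exam}\label{ex-max}
Let $q,r$ be qubits. The program $\mathit{Pick}\equiv r:=\ket0\,\|\,r:=X[r]$ lets the scheduler set $r$ to $\ket0$ or $\ket1$. Let $L$ measure $q$ with the operators $\proj0/\sqrt2$, $\proj1/\sqrt2$, $I/\sqrt2$, then skip on the first two outcomes and loop forever on the third. With $M$ the computational basis measurement, put
\begin{align*}
P\equiv{}&q:=\ket0;\ q:=H[q];\ \mathit{Pick};\\
&\mathbf{if}\ M[r]=0\to q,r:=\mathrm{CNOT}[q,r]\ \square\ 1\to L\ \mathbf{fi};\ r:=\ket0.
\end{align*}
On an input of trace $1$, the values of $P$ are $\frac12I\otimes\proj0$ and $\frac14I\otimes\proj0$. Only the first is maximal. So $\{I\}P\{I\}$ and $\{I\}\mathit{Pick}\{I\}$ are totally correct in the maximal-output sense. The values of $P;\mathit{Pick}$ are
$$\tfrac12I\otimes\proj b\quad\text{and}\quad\tfrac14(\proj{0b}+\proj{1b'})\qquad(b,b'\in\{0,1\}).$$
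For $b\ne b'$ the latter is maximal and has trace $\frac12$. Thus $\{I\}P;\mathit{Pick}\{I\}$ fails in that sense.
\end{exam}

\section{Proof Rules for Parallel Quantum Programs}\label{sec-rules}

\subsection{Sequential and Structural Rules}

Figure \ref{fig-old} lists rules taken from \cite{Ying11,YZL18}. Axiom (Ax.B) summarises their axioms for skip, initialisation and unitaries, together with the rule for atomic regions.

\begin{figure}[ht]
\begin{gather*}
(\mathrm{Ax.B})\ \ \Big\{\sum_{e\in a}\cE_e^*(B)\Big\}\,a\,\{B\}\qquad
(\mathrm{R.SC})\ \ \frac{\{A\}P_1\{C\}\quad\{C\}P_2\{B\}}{\{A\}P_1;P_2\{B\}}\\[4pt]
(\mathrm{R.IF})\ \ \frac{\{A_m\}P_m\{B\}\text{ for all }m}{\{\sum_mM_m^\dag A_mM_m\}\,\mathbf{if}\ (\square m\cdot M[\overline q]=m\to P_m)\ \mathbf{fi}\,\{B\}}\\[4pt]
(\mathrm{R.LP})\ \ \frac{\{C\}P\{A\}\qquad A\lle M_0^\dag BM_0+M_1^\dag CM_1}{\{A\}\,\mathbf{while}\ M[\overline q]=1\ \mathbf{do}\ P\ \mathbf{od}\,\{B\}}\\[4pt]
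(\mathrm{R.Or})\ \ \frac{A\lle A'\quad\{A'\}P\{B'\}\quad B'\lle B}{\{A\}P\{B\}}\\[4pt]
(\mathrm{R.Lim})\ \ \frac{A_k\to A\quad\{A_k\}P\{B_k\}\text{ for all }k\quad B_k\to B}{\{A\}P\{B\}}\\[4pt]
(\mathrm{R.S2E})\ \ \frac{\{(1-s)I+sA\}P\{(1-s)I+sB\}}{\{A\}P\{B\}}
\end{gather*}
\caption{Known Rules. In (Ax.B), $a$ is a basic command. Limits are in the weak operator topology. In (R.S2E), $0<s\le1$.}\label{fig-old}
\end{figure}

\subsection{Proof Outlines and Interference Freedom}

\begin{defn}[Annotation]
An annotation of $P$ assigns an assertion $G_\ell$ to each location, so that for every action $a$ enabled at $\ell$,
\begin{equation}\label{eq-ann}
G_\ell\lle\sum_{e\in a}\cE_e^*(G_{\ell\cdot e}).
\end{equation}
An annotation of a component of a parallel composition is called a \textit{proof outline}.
\end{defn}

Proof outlines are the standard proof outlines of \cite{YZL18}, indexed by locations. As in the classical method, they may mention the variables of other components.

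\begin{defn}[Interference Freedom \cite{YZL18}]
Proof outlines $(C_{i,k})_k$ of $P_i$ $(i=1,\dots,n)$ are $\lambda$-interference free if
\begin{equation}\label{eq-if}
\lambda C_{i,k}+(1-\lambda)C_{j,l}\lle\sum_{e\in a}\cE_e^*\big(\lambda C_{i,k}+(1-\lambda)C_{j,l\cdot e}\big)
\end{equation}
whenever $i\ne j$, $k$ is a location of $P_i$, and $a$ is the action at a location $l\ne\fin$ of $P_j$.
\end{defn}

Loop guards are not listed in the definition in \cite{YZL18}. They can disturb shared variables, and the soundness proof there uses (\ref{eq-if}) for every transition, so we include them. We need (R.PC.L) only with uniform weights. That instance is shown in Figure \ref{fig-new}.

\begin{figure}[ht]
\begin{gather*}
(\mathrm{R.PC.L})\ \ \frac{\text{Proof outlines }(C_{i,k})_k\text{ of }P_i\ (i=1,\dots,n)\text{ are }(1-\frac1n)\text{-interference free}}{\{\frac1n\sum_iC_{i,\iota}\}\,P_1\|\cdots\|P_n\,\{\frac1n\sum_iC_{i,\fin}\}}\\[6pt]
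(\mathrm{R.Aux})\ \ \frac{A\lle\exists\overline g.A'\qquad\{A'\}P'\{B\}}{\{A\}P\{B\}}
\end{gather*}
\caption{Rules for Parallel Composition and Auxiliary Variables. In (R.Aux), $P'$ is an extension of $P$ by $\overline g$, and $A,B$ do not mention $\overline g$.}\label{fig-new}
\end{figure}

\subsection{Auxiliary Variables}

\begin{defn}[Extension]
Let $\overline g$ be variables not occurring in $P$. An extension of $P$ by $\overline g$ is a program $P'$ over the variables of $P$ and $\overline g$, obtained by replacing basic commands by basic commands and guards by guards. Each action must keep its set of events, and the new maps $\cE'_e$ must satisfy
\begin{equation}\label{eq-ext}
\cE_e'^*(Z\otimes I_{\overline g})=\cE_e^*(Z)\otimes I_{\overline g}\quad\text{for all bounded }Z.
\end{equation}
\end{defn}

So after $\overline g$ is discarded, each event of $P'$ acts as it does in $P$. This is checked one action at a time.

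Let $\hs$ be the space of the variables of $P,A,A',B$ other than $\overline g$. The side condition $A\lle\exists\overline g.A'$ of (R.Aux) means that
\begin{equation}\label{eq-exists}
\ex\psi A\le\sup_{\phi\in\hs_{\overline g},\ \|\phi\|=1}\ex{\psi\otimes\phi}{A'}\quad\text{for every unit vector }\psi\in\hs.
\end{equation}
The initial auxiliary state $\phi$ may therefore depend on the input $\psi$. No physical process has to prepare $\phi$ from $\psi$, since $\phi$ occurs only in the proof.

All our auxiliary variables that change are logs. A \textit{log} over a countable alphabet $\Sigma$ is a variable with orthonormal basis $\{\ket w:w\in\Sigma^*\}$. The operators $W_s\ket w=\ket{ws}$, for $s\in\Sigma$, satisfy
\begin{equation}\label{eq-append}
W_s^\dag W_{s'}=\delta_{ss'}I.
\end{equation}
In particular $\{W_s\}$ is a one-outcome measurement, so appending a letter is expressible in the language.

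\subsection{Termination}

\begin{defn}[Clock]
A clock for $P$ is a sequence of predicates $T_0\lge T_1\lge\cdots$ that converges weakly to $0$ and satisfies $\sum_{e\in a}\cE_e^*(T_k)\lle T_{k+1}$ for every $k$ and every action $a$ of $P$.
\end{defn}

One may read $T_k$ as ``more than $k$ units of time remain''. We define two rules for total correctness.
\begin{itemize}
\item (R.LP.T) is (R.LP) with the extra premise that the loop has a clock with $A\lle T_0$.
\item (R.PC.T) is (R.PC.L) with the extra premise that the components have a common clock with $C_{i,k}\lle T_0$ for all $i,k$.
\end{itemize}

\subsection{Proof Systems}

Let $\mathrm{Core}=\{$(Ax.B), (R.SC), (R.IF), (R.Or), (R.Lim), (R.Aux)$\}$. Our systems are
\begin{align*}
\mathrm{qPS}&=\mathrm{Core}\cup\{(\mathrm{R.LP}),(\mathrm{R.PC.L}),(\mathrm{R.S2E})\},\\
\mathrm{qTS}&=\mathrm{Core}\cup\{(\mathrm{R.LP.T}),(\mathrm{R.PC.T})\}.
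\end{align*}
Derivations in qPS use predicates only. Derivations in qTS may use all assertions, including those with negative eigenvalues.

\begin{thm}[Soundness]\label{thm-sound}
The system qPS is sound for partial correctness, and qTS is sound for total correctness.
\end{thm}
\begin{proof} See Appendix \ref{app-sound}. \end{proof}

\section{Completeness Theorems}\label{sec-complete}

As in \cite{Ying11,YZL18}, completeness is relative to the theory of operators. Every operator is available as an assertion, and true side conditions may be used without derivation. No side condition refers to the semantics of anything larger than one action.

\subsection{From Annotations to Derivations}

\begin{lem}\label{lem-local}
Let $G$ be an annotation of a program $P$.
\begin{enumerate}
\item If all $G_\ell$ are predicates, then $\vdash_{qPS}\{G_\iota\}P\{G_\fin\}$.
\item If $P$ has a clock with $G_\ell\lle T_0$ for all $\ell$, then $\vdash_{qTS}\{G_\iota\}P\{G_\fin\}$.
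\end{enumerate}
In each use of (R.Aux) in these derivations, one vector $\phi$ works for all $\psi$ in (\ref{eq-exists}).
\end{lem}
\begin{proof}
The idea is to give each component a counter, and to assert at each of its locations the global invariant minus a penalty for a wrong counter value. An action may lower the invariant when its counter is wrong. But it also corrects the counter, and the released penalty pays for the loss. The details are in Appendix \ref{app-local}.
\end{proof}

\subsection{From Potentials to Annotations}\label{sub-pot}

It remains to construct annotations. Fix a program $P$ and predicates $A,B$, and let $\hs$ be the space of their variables. We first extend $P$ so that it records its history and keeps pure states pure.

Choose Kraus operators $\{E_{e,j}\}_j$ for each event $e$. Let $g$ be a log whose letters are the pairs $(e,j)$, and let $x$ be a further variable with orthonormal basis $\{\ket m:m\in\mathbb N\}$. On $\widehat\hs=\hs\otimes\hs_x\otimes\hs_g$ define
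$$\widehat E_e=\sum_jE_{e,j}\otimes I_x\otimes W_{(e,j)}.$$
By (\ref{eq-append}) the sum converges strongly, and $\widehat E_e^\dag Z\widehat E_e=\cE_e^*(Z)$ for every bounded $Z$ on $\hs$. Hence $\{\widehat E_e\}_{e\in a}$ is a measurement. Replace each guard $a$ by this measurement, and each basic command $a$ by an atomic region that performs it and then skips. The result $\widehat P$ is an extension of $P$ by $x,g$.

For any sequence $h=e_1\cdots e_k$ of events, put $\widehat E_h=\widehat E_{e_k}\cdots\widehat E_{e_1}$. Let $\widehat\hs_h$ be the subspace in which the log has the form $(e_1,j_1)\cdots(e_k,j_k)$. Then $\widehat\hs=\bigoplus_h\widehat\hs_h$, and $\widehat E_e$ maps $\widehat\hs_h$ into $\widehat\hs_{he}$.

\begin{defn}[Potential]
Let $\cL$ be a closed subspace of $\widehat\hs_\varepsilon$. A potential for $B$ on $\cL$ is a family of bounded positive operators $Y_h$ on $\cL$, indexed by histories, such that:
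\begin{enumerate}
\item[(P1)] $Y_h\lge\sum_{e\in a}Y_{he}$ for every action $a$ enabled at $\ell(h)$;
\item[(P2)] $\ex u{Y_h}\ge\ex{\widehat E_hu}{B^\perp}$ for every complete $h$ and every $u\in\cL$.
\end{enumerate}
\end{defn}

A potential bounds the probability of passing through $h$ and then violating $B$. It does so only for inputs in $\cL$, and in terms of the input. An annotation must instead be a bounded operator on all current states. The next lemma makes this conversion with arbitrarily small loss.

\begin{lem}\label{lem-pot}
Let $(Y_h)$ be a potential for $B$ on $\cL$, and let $0<t<1$. Then $\widehat P$ has an annotation $G$ with the following properties.
\begin{enumerate}
\item $0\lle G_\ell^\perp\lle I/t$ for all $\ell$.
\item $\ex u{G_\iota^\perp}\le\ex u{Y_\varepsilon}/(1-t)$ for all $u\in\cL$.
\item Let $Z$ be a predicate leaving every $\widehat\hs_h$ invariant. If $\ex u{Y_h}\ge\ex{\widehat E_hu}Z$ for all $u\in\cL$ and all histories $h$ with $\ell(h)=\ell$, then $G_\ell\lle Z^\perp$. In particular $G_\fin\lle B$.
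\end{enumerate}
\end{lem}

\begin{proof}
For a history $h$ and $\varphi\in\widehat\hs_h$, set
\begin{equation}\label{eq-inf}
\ex\varphi{X_h}=\inf_{u\in\cL}\left[\frac{\ex u{Y_h}}{1-t}+\frac{\|\varphi-\widehat E_hu\|^2}{t}\right].
\end{equation}
The right side is the squared distance in $\cL\oplus\widehat\hs_h$ from $(0,\varphi/\sqrt t)$ to the linear subspace
$$\big\{\big(Y_h^{1/2}u/\sqrt{1-t},\ \widehat E_hu/\sqrt t\big):u\in\cL\big\}.$$
It is therefore the quadratic form of a positive operator $X_h$. Taking $u=0$ gives $X_h\lle I/t$.

Let $G_\ell^\perp$ be block diagonal. Its block on $\widehat\hs_h$ is $X_h$ if $h$ is a history with $\ell(h)=\ell$, and $I/t$ otherwise. This gives (1). Taking $h=\varepsilon$ and $u=\varphi$ in (\ref{eq-inf}) gives (2).

By (\ref{eq-unital}), $G$ is an annotation if $\sum_{e\in a}\widehat E_e^\dag G_{\ell\cdot e}^\perp\widehat E_e\lle G_\ell^\perp$ for each $a$ enabled at $\ell$. Both sides are block diagonal. On the blocks set to $I/t$, the inequality follows from (1). On any other block $\widehat\hs_h$, each $he$ is a history ending at $\ell\cdot e$. For $\varphi\in\widehat\hs_h$ and any $u\in\cL$, (P1) and (\ref{eq-unital}) give
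\begin{align*}
\sum_{e\in a}\ex{\widehat E_e\varphi}{X_{he}}
&\le\sum_{e\in a}\left[\frac{\ex u{Y_{he}}}{1-t}+\frac{\|\widehat E_e(\varphi-\widehat E_hu)\|^2}{t}\right]\\
&\le\frac{\ex u{Y_h}}{1-t}+\frac{\|\varphi-\widehat E_hu\|^2}{t}.
\end{align*}
The infimum over $u$ yields the required inequality.

For (3), convexity gives $\|v+v'\|^2\le\|v\|^2/(1-t)+\|v'\|^2/t$. Apply this to $v=Z^{1/2}\widehat E_hu$ and $v'=Z^{1/2}(\varphi-\widehat E_hu)$. It follows that $\ex\varphi Z$ is at most the bracket in (\ref{eq-inf}) for every $u$. So $Z\lle X_h$ on $\widehat\hs_h$ when $\ell(h)=\ell$. On the other blocks $Z\lle I\lle I/t$. Hence $Z\lle G_\ell^\perp$. By (P2) this applies to $Z=B^\perp$ and $\ell=\fin$.
\end{proof}

\subsection{Partial and Total Correctness}

\begin{thm}[Completeness for Partial Correctness]\label{thm-par}
For every parallel quantum program $P$ with shared variables and all predicates $A,B$,
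$$\models_{par}\{A\}P\{B\}\iff\ \vdash_{qPS}\{A\}P\{B\}.$$
\end{thm}
\begin{proof}
For one pure input, the worst-case probabilities of failure are real numbers. Suprema over schedulers therefore exist, and they form a potential. We index a dense set of pure inputs by $x$, which makes them orthogonal, and take the direct sum of their potentials. Lemmas \ref{lem-pot} and \ref{lem-local} give a derivation for $\widehat P$, and (R.Aux) removes $x$ and $g$. The details are in Appendix \ref{app-par}.
\end{proof}

\begin{thm}[Completeness for Total Correctness]\label{thm-tot}
For every parallel quantum program $P$ with shared variables and all predicates $A,B$,
$$\models_{tot}\{A\}P\{B\}\iff\ \vdash_{qTS}\{A\}P\{B\}.$$
\end{thm}
\begin{proof}
By compactness, each pure input has a time bound within which every scheduler nearly achieves the required expectation. We count longer runs as failures and use the length of the log as a clock. The details are in Appendix \ref{app-tot}.
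\end{proof}

Neither theorem assumes that $P$ terminates with probability $1$.

\section{Auxiliary Variables with a Fixed Initial State}\label{sec-fixed}

A more obvious rule for auxiliary variables would initialise them and then run the extended program. Let (R.Aux$_0$) be the special case of (R.Aux) whose side condition is
$$A\lle(I\otimes\bra\phi)A'(I\otimes\ket\phi)\quad\text{for one unit vector }\phi\in\hs_{\overline g}.$$
Let qPS$_0$ be qPS with (R.Aux$_0$) in place of (R.Aux). This system turns out to describe a stronger adversary, which makes its choices by measuring a system entangled with the input.

\begin{defn}[Entangled Schedulers]\label{def-ent}
An entangled scheduler $R$ consists of a Hilbert space $\cK$ and, for each incomplete history $h$, a measurement $\{R_{h,a}\}_a$ on $\cK$ whose outcomes are the actions enabled at $\ell(h)$. Put $R_\varepsilon=I$ and $R_{he}=R_{h,a}R_h$ for $e\in a$. We write $\models_{ent}\{A\}P\{B\}$ if for every $R$,
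\begin{equation}\label{eq-ent}
\sum_{h\text{ complete}}\cE_h^*(B^\perp)\otimes R_h^\dag R_h\lle A^\perp\otimes I_\cK.
\end{equation}
\end{defn}

Inequality (\ref{eq-ent}) is partial correctness for all joint inputs on $\hs\otimes\cK$. An ordinary scheduler is the case $\cK=\mathbb C$ with $R_{h,a}\in\{0,1\}$.

\begin{thm}[Completeness for Entangled Schedulers]\label{thm-ent}
For every program $P$ and all predicates $A,B$,
$$\models_{ent}\{A\}P\{B\}\iff\ \vdash_{qPS_0}\{A\}P\{B\}.$$
\end{thm}
\begin{proof}
Soundness is proved in Appendix \ref{app-sound}. Conversely, the optimal payoff of entangled schedulers is a superadditive function of the reduced input state. The Hahn--Banach theorem then splits $A^\perp$ into a potential on the whole input space. See Appendix \ref{app-ent}.
\end{proof}

The distinction between the two kinds of scheduler disappears for subspaces, the assertions used in \cite{Ying26}.

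\begin{cor}\label{cor-proj}
If $A$ is a projection, $B$ is a predicate and $\models_{par}\{A\}P\{B\}$, then $\vdash_{qPS_0}\{A\}P\{B\}$.
\end{cor}
\begin{proof}
Every complete history follows some scheduler, so $0\lle\cE_h^*(B^\perp)\lle A^\perp$. Hence the left side of (\ref{eq-ent}) is supported in the range of the projection $A^\perp\otimes I$. It is also at most $I$, by (\ref{eq-unital}). So (\ref{eq-ent}) holds, and Theorem \ref{thm-ent} applies.
\end{proof}

\section{Case Studies}\label{sec-case}

\subsection{An Optimal Precondition}

Section 6.4 of \cite{YZL18} considers $P_1\|P_2$, where
$$P_i\equiv q_i:=\ket0;\ q_i:=H[q_i];\ q_i,r:=\mathrm{CNOT}[q_i,r].$$
The postcondition is the projection $\Psi$ onto $\ket\theta\ket\theta\ket+$, with $\ket\theta=\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$. The precondition $\frac{\sqrt2}2\Psi$ is derived there. The optimal factor $\frac{3+2\sqrt2}8$ is stated without a derivation.

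Lemma \ref{lem-local} supplies one. Put $\kappa=\cos^2\frac\pi8$ and $G_\ell=\kappa^{\nu(\ell)}\Psi$, where $\nu(\ell)$ counts the initialisations still to be executed. Both kinds of gate fix $\Psi$. The dual of $q_i:=\ket0$ replaces the factor $\proj\theta$ on $q_i$ by $\kappa I\lge\kappa\proj\theta$. So $G$ is an annotation, and
$$\vdash_{qPS_0}\{\kappa^2\Psi\}P_1\|P_2\{\Psi\},\qquad\kappa^2=\tfrac{3+2\sqrt2}8.$$

\subsection{A Race That Needs the Full Rule}

Our second example turns a known steering game (cf.\ \cite{MRY15}) into a race on a shared variable. Let $d$ be prime. There are $d+1$ orthonormal bases $\{\ket{u_{b,z}}\}_{z\in\mathbb Z_d}$ of $\mathbb C^d$ such that $|\langle u_{b,z}|u_{b',z'}\rangle|=d^{-1/2}$ for $b\ne b'$ \cite{WF89}. Let $q,r$ have dimension $d$, and define
$$M_b=I/\sqrt{d+1},\qquad S\ket y=\ket{y+1},\qquad V_b\ket{u_{b,z}}\ket y=\ket{z-y}\ket y.$$
Consider the postcondition $B=I-\ket0_q\bra0$ and the components
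\begin{align*}
Q_1&\equiv\mathbf{if}\ (\square b\cdot M[q]=b\to r:=\ket0;\ q,r:=V_b[q,r])\ \mathbf{fi},\\
Q_2&\equiv r:=S[r];\ \cdots;\ r:=S[r]\qquad(d-1\text{ times}).
\end{align*}
The first component picks a random basis. To violate $B$, the scheduler must guess the value of $q$ in that basis and write it into $r$ by timing the increments.

\begin{prop}\label{prop-gap}
Let $\delta=(1+\sqrt d)/(d+1)$.
\begin{enumerate}
\item $\vdash_{qPS}\{(1-\delta)I\}Q_1\|Q_2\{B\}$.
\item If $A$ is a predicate on $q,r$ and $\vdash_{qPS_0}\{A\}Q_1\|Q_2\{B\}$, then $A=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose a complete history $h$ has outcome $b$, and $y$ increments between the initialisation and $V_b$. Then $\cE_h^*(B^\perp)=\frac1{d+1}\proj{u_{b,y}}\otimes I_r$.

(1) A scheduler has exactly one complete history for each $b$. So
$$\sm{Q_1\|Q_2}_\sigma^*(B^\perp)=\frac1{d+1}\sum_b\proj{u_{b,y_b}}\otimes I_r$$
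for some numbers $y_b$. The norm of the sum equals that of the Gram matrix of the vectors $u_{b,y_b}$. The absolute row sums of this matrix are $1+\sqrt d$. Hence the operator above is at most $\delta I$, and Theorem \ref{thm-par} applies.

(2) Let $\cK=\mathbb C^d$, and let $\bar u$ denote the complex conjugate of $u$. The scheduler first runs the guard and the initialisation. After $y<d-1$ increments it measures $\{\proj{\bar u_{b,y}},I-\proj{\bar u_{b,y}}\}$. It runs $V_b$ on the first outcome and another increment on the second. In all other steps it leaves $\cK$ alone. The left side of (\ref{eq-ent}) is then
$$\frac1{d+1}\sum_{b,y}\proj{u_{b,y}}\otimes I_r\otimes\proj{\bar u_{b,y}}.$$
This has expectation $1$ when $q$ and $\cK$ are in the state $d^{-1/2}\sum_z\ket z\ket z$ and $r$ is maximally mixed. Theorem \ref{thm-ent} gives $1\le1-\tr(A)/d^2$, so $A=0$.
\end{proof}

Here $\delta<1$ already for $d=2$, and $\delta\to0$ as $d\to\infty$. So the dependence of $\phi$ on $\psi$ in (R.Aux) cannot be dropped, even for loop-free programs on two qubits.

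\section{Conclusion}\label{sec-con}

The Owicki--Gries method with single operators as assertions is (relatively) complete for parallel quantum programs with shared variables. Convex combination suffices in place of conjunction, provided that the initial auxiliary state may depend on the input. Several problems remain.

\medskip
\textbf{\textit{1. Size of Proofs}}: Like the classical completeness proof, ours records whole histories. It uses infinite-dimensional auxiliary variables even for finite-dimensional programs. Like the proofs in \cite{YZL18}, it also uses the infinitary rule (R.Lim). For which programs can these be avoided?

\medskip
\textbf{\textit{2. Fairness}}: Theorem \ref{thm-tot} concerns all schedulers. Total correctness under fair schedulers would need a different termination argument, because they do not form a compact set.

\medskip
\textbf{\textit{3. Compositionality}}: Our proof outlines mention all variables. Proposition \ref{prop-gap} suggests that a compositional logic should be based on $\models_{ent}$, since an environment may hold a system entangled with the input.

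\appendix

\section{Proof of Theorem \ref{thm-sound} and of Soundness in Theorem \ref{thm-ent}}\label{app-sound}

We treat the three notions of correctness together. For a scheduler $R$ as in Definition \ref{def-ent}, put $\cF_h(\omega)=\cE_h(R_h\omega R_h^\dag)$ and $\sm P_R=\sum_{h\text{ complete}}\cF_h$. Then (\ref{eq-ent}) reads $\sm P_R^*(B^\perp)\lle A^\perp$. For $\models_{par}$ and $\models_{tot}$ we let $R$ range over ordinary schedulers only.

For $Z$ not acting on $\cK$ we have $\cF_h^*(Z)=\cE_h^*(Z)\otimes R_h^\dag R_h$. Since $\sum_aR_{h,a}^\dag R_{h,a}=I$, it follows for incomplete $h$ that
\begin{equation}\label{eq-step}
Z\lle\sum_{e\in a}\cE_e^*(Z_e)\text{ for all enabled }a\quad\Longrightarrow\quad\cF_h^*(Z)\lle\sum_a\sum_{e\in a}\cF_{he}^*(Z_e).
\end{equation}
The same holds with $\lge$ on both sides.

\begin{clm}\label{clm-ann}
Let $G$ be an annotation of $P$. Then $\sm P_R^*(G_\fin^\perp)\lle G_\iota^\perp$. If $P$ has a clock with all $G_\ell\lle T_0$, then also $G_\iota\lle\sm P_R^*(G_\fin)$.
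\end{clm}
\begin{proof}
Let $\mathsf C_k$ be the set of complete histories of length at most $k$, and $\mathsf I_k$ the set of incomplete histories of length $k$. Iterating (\ref{eq-step}) gives
\begin{equation}\label{eq-unfold}
G_\iota\lle\sum_{h\in\mathsf C_k}\cF_h^*(G_\fin)+\sum_{h\in\mathsf I_k}\cF_h^*(G_{\ell(h)}).
\end{equation}
Equality holds for the constant annotation $I$. Subtract (\ref{eq-unfold}) from that equality, drop the positive terms indexed by $\mathsf I_k$, and let $k\to\infty$. This proves the first statement.

For a clock, (\ref{eq-step}) gives $\sum_{h\in\mathsf I_{k+1}}\cF_h^*(T_j)\lle\sum_{h\in\mathsf I_k}\cF_h^*(T_{j+1})$. So the last sum in (\ref{eq-unfold}) is at most $T_k$, which tends to $0$. This proves the second statement.
\end{proof}

\textbf{(R.PC.L) and (R.PC.T).} Fix a location $\ell=(\ell_1,\dots,\ell_n)$ and an unfinished component $j$ with next action $a$. Sum (\ref{eq-if}) over $i\ne j$, with $k=\ell_i$ and $l=\ell_j$. Since $(n-1)(1-\lambda)=\lambda$, the result is a positive multiple of (\ref{eq-ann}) for $G_\ell=\frac1n\sum_iC_{i,\ell_i}$. So $G$ is an annotation, and Claim \ref{clm-ann} applies.

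\textbf{(Ax.B), (R.Or), (R.S2E) and (R.Lim).} These follow from (\ref{eq-unital}) and the linearity and positivity of $\sm P_R^*$. For (R.Lim), a weakly convergent sequence is norm bounded, so it converges against every trace-class operator.

\textbf{(R.SC) and (R.IF).} Write $R/h$ for the scheduler that remains after $h$. Then
$$\sm{P_1;P_2}_R^*(Z)=\sum_h\cF_h^*\big(\sm{P_2}_{R/h}^*(Z)\big),$$
where $h$ ranges over the complete histories of $P_1$. Take $Z=B^\perp$, or $Z=B$ for total correctness. Apply the premise for $P_2$ to each term, and then the premise for $P_1$. Rule (R.IF) follows in the same way, with $h$ ranging over the events of the guard.

\textbf{(R.LP) and (R.LP.T).} Let $H_k$ be the set of histories that reach the guard after exactly $k$ iterations. Let $F_k$ be the set of complete histories with fewer than $k$ iterations. For partial correctness, the premises and induction on $k$ give
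$$A^\perp\lge\sum_{h\in F_k}\cF_h^*(B^\perp)+\sum_{h\in H_k}\cF_h^*(A^\perp).$$
Drop the last sum and let $k\to\infty$. For total correctness the same induction gives
$$A\lle\sum_{h\in F_k}\cF_h^*(B)+\sum_{h\in H_k}\cF_h^*(A).$$
The constant $T_j^\perp$ is an annotation of the body $P$. So Claim \ref{clm-ann} gives $\sm P_{R'}^*(T_j)\lle T_j$ for every $R'$. Also $M_1^\dag T_jM_1\lle T_{j+1}$. Hence $\sum_{h\in H_{k+1}}\cF_h^*(T_j)\lle\sum_{h\in H_k}\cF_h^*(T_{j+1})$. As $A\lle T_0$, the last sum in the display is at most $T_k$. Let $k\to\infty$.

\textbf{(R.Aux).} The programs $P$ and $P'$ have the same schedulers. By (\ref{eq-ext}),
\begin{equation}\label{eq-erase}
\sm{P'}_R^*(Z\otimes I_{\overline g})=\sm P_R^*(Z)\otimes I_{\overline g}.
\end{equation}
For an ordinary scheduler $\sigma$, let $D=I-\sm P_\sigma^*(B^\perp)$ in the partial case and $D=\sm P_\sigma^*(B)$ in the total case. The premise says $A'\lle D\otimes I_{\overline g}$. By (\ref{eq-exists}), $\ex\psi A\le\ex\psi D$ for all unit $\psi\in\hs$. Thus $A\lle D$.

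\textbf{(R.Aux$_0$) for $\models_{ent}$.} By (\ref{eq-erase}), the premise says $\sm P_R^*(B^\perp)\otimes I_{\overline g}\lle A'^\perp\otimes I_\cK$. Multiplying by $\bra\phi$ on the left and $\ket\phi$ on the right gives $\sm P_R^*(B^\perp)\lle A^\perp\otimes I_\cK$. \qed

\section{Proof of Lemma \ref{lem-local}}\label{app-local}

We use induction on $P$. For a basic command, apply (Ax.B) and (R.Or). If $P$ is a sequential composition, a case statement or a loop, then $G$ restricts to annotations of its immediate subprograms, and a clock for $P$ is a clock for them. Inequality (\ref{eq-ann}) at a guard is the inequality needed for (R.Or) after (R.IF), or for the loop rule. So these cases follow from the induction hypothesis.

Now let $P\equiv P_1\|\cdots\|P_n$. Choose $K\ge1$ with $(1-K)I\lle G_\ell\lle I$ for all $\ell$. In part (1) take $K=1$.

\textbf{The extension.} Give $P_i$ a fresh log $c_i$ whose letters are the locations of $P_i$. Let $\Pi_{i,k}$ project onto the words ending in $k$, where the empty word counts as ending in $\iota$. Let each event $e$ of the action at a location $l$ of $P_j$ also append $l\cdot e$ to $c_j$. For a guard, this replaces $M_m$ by $M_m\otimes W_{l\cdot m}$. For a basic command, all events lead to the same location, and we put the command and the append into one atomic region. This defines an extension $P'$ with maps $\cE'_e$.

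\textbf{The outlines.} For $\ell=(\ell_1,\dots,\ell_n)$ write $\Pi_\ell=\bigotimes_i\Pi_{i,\ell_i}$. These projections are orthogonal and sum to $I$. Define
$$J=\sum_\ell G_\ell\otimes\Pi_\ell,\qquad C_{i,k}=J-nK\,\Pi_{i,k}^\perp.$$
Let $a$ be the action at a location $l$ of $P_j$. Since $W_{l\cdot e}^\dag\Pi_{j,k}W_{l\cdot e}=\delta_{k,l\cdot e}I$, we have
$$J':=\sum_{e\in a}\cE_e'^*(J)=\sum_\ell\Big(\sum_{e\in a}\cE_e^*\big(G_{\ell[j\mapsto l\cdot e]}\big)\Big)\otimes\Pi_\ell.$$
On the blocks with $\ell_j=l$, inequality (\ref{eq-ann}) gives $J\lle J'$. On the other blocks $J-KI\lle(1-K)I\lle J'$. Therefore
\begin{equation}\label{eq-penalty}
J-K\,\Pi_{j,l}^\perp\lle J'.
\end{equation}
Moreover, for $i\ne j$,
$$\sum_{e\in a}\cE_e'^*(C_{j,l\cdot e})=J',\qquad\sum_{e\in a}\cE_e'^*(C_{i,k})=J'-nK\,\Pi_{i,k}^\perp.$$
The first identity and (\ref{eq-penalty}) show that $(C_{j,l})_l$ is a proof outline. With $\lambda=1-\frac1n$, condition (\ref{eq-if}) becomes
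$$J-(n-1)K\,\Pi_{i,k}^\perp-K\,\Pi_{j,l}^\perp\lle J'-(n-1)K\,\Pi_{i,k}^\perp,$$
which is (\ref{eq-penalty}) again.

\textbf{The derivation.} Put
$$A'=\frac1n\sum_iC_{i,\iota}=J-K\sum_i\Pi_{i,\iota}^\perp,\qquad B'=\frac1n\sum_iC_{i,\fin}=J-K\sum_i\Pi_{i,\fin}^\perp.$$
If $\phi$ is the state in which all $c_i$ are empty, then $(I\otimes\bra\phi)A'(I\otimes\ket\phi)=G_\iota$. On the block $(\fin,\dots,\fin)$ we have $B'=G_\fin$. On every other block $B'\lle(1-K)I\lle G_\fin$. So $B'\lle G_\fin$.

In part (2), the clock for $P$ is a clock for $P'$ by (\ref{eq-ext}), and $C_{i,k}\lle J\lle T_0$. Rules (R.PC.T), (R.Or) and (R.Aux) give $\{G_\iota\}P\{G_\fin\}$.

In part (1), $-nI\lle C_{i,k}\lle I$. The map $f(Z)=(nI+Z)/(n+1)$ therefore turns the $C_{i,k}$ into predicates. By (\ref{eq-unital}) it preserves (\ref{eq-ann}) and (\ref{eq-if}). Rules (R.PC.L), (R.Or) and (R.Aux) give $\{f(G_\iota)\}P\{f(G_\fin)\}$. Finally apply (R.S2E) with $s=1/(n+1)$. \qed

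\section{Proof of Theorem \ref{thm-par}}\label{app-par}

By Theorem \ref{thm-sound} only completeness remains. Assume $\models_{par}\{A\}P\{B\}$, and use the notation of Subsection \ref{sub-pot}.

Let $(\psi_m)_{m\in\mathbb N}$ be dense in the unit sphere of $\hs$. The vectors $u_m=\psi_m\otimes\ket m\otimes\ket\varepsilon$ are orthonormal. Let $\cL$ be their closed span. For $u=\sum_m\alpha_mu_m$ and $Z$ on $\hs$,
\begin{equation}\label{eq-diag}
\ex{\widehat E_hu}Z=\sum_m|\alpha_m|^2\ex{\psi_m}{\cE_h^*(Z)}.
\end{equation}

\begin{clm}\label{clm-dense}
Let $C$ be an assertion on $\hs$ and $C'$ an assertion on $\widehat\hs$. If $\ex{\psi_m}C\le\ex{u_m}{C'}$ for all $m$, then $C\lle\exists x,g.\,C'$.
\end{clm}
\begin{proof}
For a unit vector $\psi$, take $\phi=\ket m\otimes\ket\varepsilon$. Then
$$\ex\psi C\le\ex{\psi\otimes\phi}{C'}+2(\|C\|+\|C'\|)\,\|\psi-\psi_m\|.$$
The last term can be made arbitrarily small by the choice of $m$.
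\end{proof}

For a history $h$ define
$$v_h(m)=\sup_\sigma\sum_{h'}\ex{\psi_m}{\cE_{h'}^*(B^\perp)}\in[0,1].$$
Here $h'$ ranges over the complete histories that have $h$ as a prefix and follow $\sigma$ after $h$. A scheduler may choose any enabled action $a$ at $h$, and then act independently after each $he$. So $v_h(m)\ge\sum_{e\in a}v_{he}(m)$. For complete $h$ we have $v_h(m)=\ex{\psi_m}{\cE_h^*(B^\perp)}$. By (\ref{eq-diag}),
\begin{equation}\label{eq-Y}
Y_h=\sum_mv_h(m)\proj{u_m}
\end{equation}
is a potential for $B$ on $\cL$. The assumption gives $v_\varepsilon(m)\le\ex{\psi_m}{A^\perp}$.

Let $0<t\le\frac12$ and $s=t/(1-t)$, and take $G$ from Lemma \ref{lem-pot}. Then $G'_\ell=(1-t)I+tG_\ell=I-tG_\ell^\perp$ is an annotation of $\widehat P$ by predicates. It satisfies
$$G'_\fin\lle I-tB^\perp,\qquad\ex{u_m}{G'_\iota}\ge\ex{\psi_m}{I-sA^\perp}.$$
Lemma \ref{lem-local}(1) and (R.Or) give $\{G'_\iota\}\widehat P\{I-tB^\perp\}$. Claim \ref{clm-dense} and (R.Aux) then give
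\begin{equation}\label{eq-scaled}
\{I-sA^\perp\}P\{I-tB^\perp\}.
\end{equation}
Since $t=s(1-t)$, rule (R.S2E) yields $\{A\}P\{I-(1-t)B^\perp\}$. Apply (R.Lim) with $t=\frac12,\frac13,\dots$ to obtain $\{A\}P\{B\}$. \qed

\section{Proof of Theorem \ref{thm-tot}}\label{app-tot}

Again only completeness remains. Assume $\models_{tot}\{A\}P\{B\}$ and fix $0<t<1$. Take $\psi_m$, $u_m$ and $\cL$ as in Appendix \ref{app-par}.

\textbf{Time bounds.} Let $f_{m,N}(\sigma)$ be the sum of $\ex{\psi_m}{\cE_h^*(B)}$ over the complete histories of length less than $N$ that follow $\sigma$. The schedulers form a product of finite sets, which is compact. The function $f_{m,N}$ depends on finitely many coordinates, so it is continuous. As $B\lge0$, it increases with $N$, and its limit is at least $\ex{\psi_m}A$. Thus the sets $\{\sigma:f_{m,N}(\sigma)>\ex{\psi_m}A-t\}$ form an increasing open cover. By compactness there is $N_m$ with
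\begin{equation}\label{eq-horizon}
f_{m,N_m}(\sigma)>\ex{\psi_m}A-t\quad\text{for all }\sigma.
\end{equation}

\textbf{The potential.} Define by backward induction
$$v_h(m)=\begin{cases}
\ex{\psi_m}{\cE_h^*(I)}&\text{if }|h|\ge N_m,\\
\ex{\psi_m}{\cE_h^*(B^\perp)}&\text{if }|h|<N_m\text{ and }h\text{ is complete},\\
\max_{a\text{ enabled}}\sum_{e\in a}v_{he}(m)&\text{otherwise}.
\end{cases}$$
These numbers lie in $[0,1]$. By (\ref{eq-unital}) and (\ref{eq-diag}), formula (\ref{eq-Y}) defines a potential for $B$.

Let $\sigma$ choose a maximising action in the third case. Among the histories that follow $\sigma$, the complete ones shorter than $N_m$ and those of length $N_m$ together have probability $1$. So by (\ref{eq-horizon}),
\begin{equation}\label{eq-root}
v_\varepsilon(m)=1-f_{m,N_m}(\sigma)\le\ex{\psi_m}{A^\perp}+t.
\end{equation}
Take $G$ from Lemma \ref{lem-pot}.

\textbf{The clock.} Let $T_k$ project onto the closed span of the subspaces $\hs\otimes\ket m\otimes\ket w$ with $|w|+k<N_m$. These projections decrease strongly to $0$. Every event adds one letter to $w$ and leaves $x$ unchanged, so $\sum_{e\in a}\widehat E_e^\dag T_k\widehat E_e=T_{k+1}$. Thus $(T_k)$ is a clock for $\widehat P$. For every history $h$ and every $u=\sum_m\alpha_mu_m$,
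$$\ex{\widehat E_hu}{T_0^\perp}=\sum_{m:\,N_m\le|h|}|\alpha_m|^2\ex{\psi_m}{\cE_h^*(I)}\le\ex u{Y_h}.$$
Lemma \ref{lem-pot}(3) with $Z=T_0^\perp$ gives $G_\ell\lle T_0$ for all $\ell$.

\textbf{The derivation.} Lemma \ref{lem-local}(2) and (R.Or) give $\{G_\iota\}\widehat P\{B\}$. Put
$$A_t=I-\frac{A^\perp+tI}{1-t}.$$
By Lemma \ref{lem-pot}(2) and (\ref{eq-root}), $\ex{\psi_m}{A_t}\le\ex{u_m}{G_\iota}$. So Claim \ref{clm-dense} and (R.Aux) give $\{A_t\}P\{B\}$. Since $A_t\to A$ as $t\to0$, rule (R.Lim) gives $\{A\}P\{B\}$. \qed

\section{Proof of Completeness in Theorem \ref{thm-ent}}\label{app-ent}

Assume $\models_{ent}\{A\}P\{B\}$. Let $\mathcal T_+$ be the cone of positive trace-class operators on $\hs$. We describe entangled schedulers by linear constraints, in the spirit of \cite{GW07}.

A \textit{flow} from a history $h$ with source $\tau\in\mathcal T_+$ assigns an operator $\tau_{h'}\in\mathcal T_+$ to every history $h'$ with prefix $h$. We require $\tau_h=\tau$. For each incomplete $h'$ we require a decomposition $\tau_{h'}=\sum_a\tau_{h',a}$ in $\mathcal T_+$, indexed by the enabled actions, with $\tau_{h'e}=\tau_{h',a}$ for $e\in a$. The \textit{payoff} of the flow is
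$$\sum_{h'\text{ complete}}\tr\big(\cE_{h'}^*(B^\perp)\tau_{h'}\big).$$
Let $w_h(\tau)$ be the supremum of the payoffs.

By (\ref{eq-unital}), the quantity $\tr(\cE_{h'}^*(I)\tau_{h'})$ at an incomplete history equals the sum of the same quantities at its immediate successors. Hence $0\le w_h(\tau)\le\tr\,\tau$. Flows can be added and scaled, so $w_h$ is \textit{superlinear}, that is, superadditive and positively homogeneous. Sending the whole source to one enabled action $a$ shows that
\begin{equation}\label{eq-w}
w_h\ge\sum_{e\in a}w_{he}.
\end{equation}

The first claim is the steering construction of \cite{HJW93}, applied at every history.

\begin{clm}\label{clm-steer}
$w_\varepsilon(\tau)\le\tr(A^\perp\tau)$ for all $\tau\in\mathcal T_+$.
\end{clm}
\begin{proof}
Take a flow from $\varepsilon$ with source $\tau$. For incomplete $h$, consider the row operator $\Theta=(\tau_{h,a}^{1/2})_a$ from $\bigoplus_a\hs$ to $\hs$. Since $\Theta\Theta^\dag=\tau_h$, its polar decomposition is $\Theta=\tau_h^{1/2}V$, where $V$ is a partial isometry from $(\ker\Theta)^\perp$ onto $(\ker\tau_h)^\perp$.

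The copy of $\ker\tau_h$ in the first summand lies in $\ker\Theta$. Redefine $V$ there to be the identity onto $\ker\tau_h$. The components of $V$ then satisfy
$$\sum_aV_aV_a^\dag=I,\qquad\tau_h^{1/2}V_a=\tau_{h,a}^{1/2}.$$
Let $\cK$ be a copy of $\hs$, and put $R_{h,a}=V_a^T$, the transpose in a fixed orthonormal basis. This defines an entangled scheduler.

For a Hilbert--Schmidt operator $S$ write $\mathrm{vec}(S)=\sum_{i,j}S_{ij}\ket i\ket j$. Then $(I\otimes V_a^T)\mathrm{vec}(S)=\mathrm{vec}(SV_a)$. By induction, $(I\otimes R_h)\mathrm{vec}(\tau^{1/2})=\mathrm{vec}(\tau_h^{1/2})$. Now take the expectation of (\ref{eq-ent}) in $\mathrm{vec}(\tau^{1/2})$. The left side gives the payoff, and the right side gives $\tr(A^\perp\tau)$.
\end{proof}

The second claim is a form of the Hahn--Banach sandwich theorem.

\begin{clm}\label{clm-split}
Let $w_1,\dots,w_r:\mathcal T_+\to[0,\infty)$ be superlinear. Let $Y$ be a bounded positive operator with $\sum_iw_i(\tau)\le\tr(Y\tau)$ on $\mathcal T_+$. Then $Y=\sum_iY_i$ for positive operators $Y_i$ with $w_i(\tau)\le\tr(Y_i\tau)$ on $\mathcal T_+$.
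\end{clm}
\begin{proof}
By induction it suffices to treat $r=2$. The function $p(\tau)=\tr(Y\tau)-w_2(\tau)$ is sublinear, and $p\ge w_1$. For Hermitian trace-class $z$ define
$$\pi(z)=\inf\{p(\tau)-w_1(\tau'):z=\tau-\tau',\ \tau,\tau'\in\mathcal T_+\}.$$
If $z=\tau-\tau'=\tau_0-\tau_0'$, then
$$p(\tau)+p(\tau_0')\ge p(\tau+\tau_0')\ge w_1(\tau'+\tau_0)\ge w_1(\tau')+w_1(\tau_0).$$
So $\pi(z)\ge w_1(\tau_0)-p(\tau_0')$, and $\pi$ is finite. It is sublinear because $p$ and $-w_1$ are.

By the Hahn--Banach theorem there is a real linear functional $f\le\pi$. Evaluating at $\tau$ and $-\tau$ gives
$$0\le w_1(\tau)\le f(\tau)\le p(\tau)\le\tr(Y\tau)\qquad(\tau\in\mathcal T_+).$$
Thus $f$ is positive and bounded in trace norm. So $f(\tau)=\tr(Y_1\tau)$ for an operator $Y_1$ with $0\lle Y_1\lle Y$. Put $Y_2=Y-Y_1$. Then $f\le p$ says that $w_2(\tau)\le\tr(Y_2\tau)$.
\end{proof}

We now construct positive operators $Y_h$ on $\hs$ with $w_h(\tau)\le\tr(Y_h\tau)$, by induction on the length of $h$. Claim \ref{clm-steer} allows $Y_\varepsilon=A^\perp$. Given $Y_h$ and an enabled action $a$, inequality (\ref{eq-w}) and Claim \ref{clm-split} give suitable operators $Y_{he}$ $(e\in a)$ with sum $Y_h$. Distinct actions have distinct events, so these choices do not conflict.

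For complete $h$ we have $w_h(\tau)=\tr(\cE_h^*(B^\perp)\tau)$, and hence $Y_h\lge\cE_h^*(B^\perp)$. So $(Y_h)$ is a potential for $B$ on $\cL=\hs\otimes\phi$, where $\phi=\ket0_x\ket\varepsilon_g$.

Let $0<t\le\frac12$ and $s=t/(1-t)$. Take $G$ from Lemma \ref{lem-pot}, and put $G'_\ell=I-tG_\ell^\perp$. This is an annotation by predicates, with
$$G'_\fin\lle I-tB^\perp,\qquad I-sA^\perp\lle(I\otimes\bra\phi)G'_\iota(I\otimes\ket\phi).$$
The derivation given by Lemma \ref{lem-local}(1) lies in qPS$_0$. So (R.Or) and (R.Aux$_0$) derive (\ref{eq-scaled}) in qPS$_0$. Rules (R.S2E) and (R.Lim) then give $\{A\}P\{B\}$, as in Appendix \ref{app-par}. \qed

\end{document}
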